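\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,ruled,noend]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\floor}[1]{\left\lfloor#1\right\rfloor}
\newcommand{\Tb}{\overline{T}}
\newcommand{\tb}{\bar t}

\title{Doubly Proportional Allocations up to One Good}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In fair division with an allocator's preference, each bundle of indivisible goods is judged twice: by the agent who receives it and by the allocator. Equivalently, the goods are divided among couples. Bu, Li, Liu, Song and Tao asked whether some allocation is always proportional up to one good under both judgments (\emph{doubly PROP-$1$}). The question was open even for binary valuations, and the general guarantee known is doubly PROP-$2$.

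We prove that a doubly PROP-$1$ allocation exists for any number of agents whenever, for each agent, one of the two valuations takes at most two values. The other may be an arbitrary additive valuation. The allocation is balanced and is found by a single bipartite matching. If all valuations are binary, it gives every valuation its exact maximin share.

We also prove that a doubly PROP-$1$ allocation exists for unrestricted additive valuations and at most four agents. Unrestricted additive valuations with five or more agents remain open.
\end{abstract}

\maketitle

\section{Introduction}

Whoever hands out resources often has a view on who should receive what. A ministry may endorse some projects for one university and other projects for another, while each university ranks the projects in its own way. Bu, Li, Liu, Song and Tao~\cite{Bu} model this by attaching two valuations to agent $i$: her own valuation $v_i$, and the allocator's valuation $u_i$ for the goods that $i$ receives. They call an allocation \emph{doubly fair} if it is fair under both profiles. The same model describes the division of goods among couples~\cite{GY}.

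With one profile, there is always an allocation that is envy-free up to one good (EF-$1$)~\cite{Lipton}, and hence proportional up to one good (PROP-$1$). Bu et al.\ asked how much of this survives with two profiles. For envy-freeness the answer is now known, and it is negative. Doubly EF-$1$ allocations exist for two agents~\cite{Bu,GY}, but not always for three~\cite{GY}. For $n$ agents one may have to remove $\Omega(\sqrt n)$ goods, even with binary valuations~\cite{Dupre}.

Proportionality behaves better. Bu et al.\ obtained doubly PROP-$O(\log n)$ for additive valuations, and doubly PROP-$2$ when both profiles are bi-valued. G\"olz and Yaghoubizade~\cite{GY} obtained doubly PROP-$2$ for all additive valuations. They also showed that PROP-$1$ can fail with three profiles. What is left is the standard guarantee, PROP-$1$, for two profiles.

The difficulty is already visible with two agents and five goods. Suppose that the valuations attached to agent~$1$ are those in Table~\ref{tab:example}.

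\begin{table}[h]
\centering
\begin{tabular}{c|ccccc}
 & $g_1$ & $g_2$ & $g_3$ & $g_4$ & $g_5$\\ \hline
$v_1$ & $1$ & $1$ & $1$ & $0$ & $0$\\
$u_1$ & $1$ & $0$ & $0$ & $1$ & $1$
\end{tabular}
\caption{One good can do the work of two.}
\label{tab:example}
\end{table}

Her bundle is PROP-$1$ for both valuations exactly when it contains $g_1$, or contains both a good from $\{g_2,g_3\}$ and a good from $\{g_4,g_5\}$. So two goods can be complements although each valuation is additive. Such alternatives cannot be written directly as a matching problem, and they can also defeat the rounding of fractional allocations (Proposition~\ref{prop:five}). We therefore ask: \emph{when can the choices between these alternatives be coordinated across all agents?}

\subsection{Our Results}

Table~\ref{tab:results} lists our results. Except in special cases, the best previous guarantee in each row was PROP-$2$~\cite{GY}.

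\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{ccc||cc}
\hline
$n$ & one valuation & the other & \textbf{double fairness} & \textbf{poly}\\ \hline
general & bi-valued & additive & PROP-$1$ (Thm~\ref{thm:main}) & yes\\
general & binary & binary & maximin share (Cor~\ref{cor:mms}) & yes\\ \hline
$3$ & additive & additive & PROP-$1$ (Thm~\ref{thm:few}) & yes\\
$4$ & additive & additive & PROP-$1$ (Thm~\ref{thm:few}) & not shown\\ \hline
\end{tabular}
\caption{Results. In the first row, which of $v_i$ and $u_i$ is bi-valued, and its two values, may depend on $i$.}
\label{tab:results}
\end{table}

Our main result is that a doubly PROP-$1$ allocation exists for every $n$ as soon as one valuation of each agent is bi-valued. This answers the question of Bu et al.\ for binary valuations, and it needs the restriction on only one side. In particular, an allocator may endorse any set of goods for each agent. Every agent can then be given a $1/n$ fraction of her endorsed set, rounded down, while the agents keep PROP-$1$ under arbitrary additive valuations (Theorem~\ref{thm:quota}). One good is optimal, since exact proportionality fails already for a single profile.

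Our second result covers unrestricted additive valuations for three and four agents, where doubly EF-$1$ allocations need not exist. We do not settle unrestricted additive valuations for $n\ge5$.

The main result rests on two ideas.
\begin{itemize}
\item \emph{Windows on a single-peaked line.} We arrange an agent's goods on a line so that her endorsed goods come first and her arbitrary valuation is single-peaked. We then cut the line into windows of $n$ goods. For one of the $n$ possible offsets, taking a good from each window guarantees PROP-$1$. That offset may leave her one endorsed good short.
\item \emph{Two complementary repairs.} The missing good can be obtained in two ways. One puts extra demand only on small sets of goods, and the other only on large sets. We give each agent a budget under which, whatever her offset, one of the two repairs is affordable. Together the budgets satisfy Hall's condition.
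\end{itemize}

\subsection{Further Related Work}

The closest work is that of G\"olz and Yaghoubizade~\cite{GY}. Their iterative rounding gives PROP-$1$ to one partner in each couple and PROP-$2$ to the other, together with fractional Pareto optimality. They obtain PROP-$1$ for both partners in some special cases, for example for binary valuations that all approve the same number of goods.

For larger groups, discrepancy theory determines the achievable number of goods up to constant or logarithmic factors~\cite{MS,MM,SSCK}. These bounds do not distinguish one good from two. Exact thresholds for two groups come from generalized Kneser graphs~\cite{KSV,AJ}, and we use one of them for four agents. Suksompong~\cite{Suk} showed that, with additive valuations, maximin shares cannot be guaranteed even to a couple and a single agent. When the allocator's valuation is the same for all agents, doubly EF-$1$ allocations exist~\cite{Bu}; see also~\cite{BB,BELS}.

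Several of our tools have well-known predecessors. Cutting a sorted list into blocks and matching one good to each block goes back to Shmoys and Tardos~\cite{ST}. Averaging over offsets is in the spirit of the shifting technique~\cite{HM}. For three agents we use iterative rounding, and we save one constraint by moving it into the objective, much as in~\cite{GY}. For four agents we use the halving scheme of~\cite{Bu}.

\section{Preliminaries}

There is a set $N=[n]$ of $n\ge2$ agents and a set $M$ of $m$ indivisible goods. Agent $i$ has two valuations, $v_i$ and $u_i$. All valuations are additive and non-negative. A valuation is \emph{binary} if each good has value $0$ or $1$, and \emph{bi-valued} if the goods have at most two distinct values. An \emph{allocation} $(A_1,\dots,A_n)$ is an ordered partition of $M$. It is \emph{balanced} if the bundle sizes differ by at most one.

For a valuation $f$, let $f_{\max}$ be the largest value of a single good, and write
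\[
f^+(A)=f(A)+\max_{g\in M\setminus A}f(g),
\]
where an empty maximum is $0$. Adding goods to $A$ never decreases $f^+(A)$.

\begin{definition}[\cite{CFS,Bu}]
A bundle $A$ is \emph{PROP-$1$ for $f$} if $f^+(A)\ge f(M)/n$. An allocation is \emph{doubly PROP-$1$} if every $A_i$ is PROP-$1$ for both $v_i$ and $u_i$.
\end{definition}

PROP-$c$ allows $c$ goods from outside the bundle to be added. An allocation is \emph{doubly EF-$c$} if, for all $i\ne j$ and each $f\in\{v_i,u_i\}$, we have $f(A_i)\ge f(A_j\setminus B)$ for some set $B$ of at most $c$ goods. The \emph{maximin share}~\cite{Budish} of $f$ is the largest possible value of the worst bundle in a partition of $M$ into $n$ bundles. For a binary valuation it equals $\floor{f(M)/n}$.

\begin{problem}
For which instances does a doubly PROP-$1$ allocation exist, and can it be found in polynomial time?
\end{problem}

\subsection{Level Sets}

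For $\tau\ge0$, let $L_\tau=\{g: f(g)>\tau\}$. Then $f(A)=\int_0^\infty|A\cap L_\tau|\,d\tau$. Write $a_+=\max\{a,0\}$, and define the \emph{trimmed share}
\begin{equation}\label{eq:trim}
\sigma(f)=\frac1n\int_0^\infty\bigl(|L_\tau|-n+1\bigr)_+\,d\tau .
\end{equation}
This is $1/n$ of the value that remains after the $n-1$ best goods are deleted. In particular, $\sigma(f)+f_{\max}\ge f(M)/n$.

\begin{lemma}\label{lem:level}
Let $c(\tau)$ be a step function with non-negative integer values. Suppose that $c(\tau)\le|L_\tau|/n$ and $|A\cap L_\tau|\ge c(\tau)$ for all $\tau\ge0$. Then
\[
f(A)\ge\int_0^\infty c(\tau)\,d\tau
\qquad\text{and}\qquad
f^+(A)\ge f_{\max}+\int_0^\infty c(\tau)\,d\tau .
\]
Hence, if the integral is at least $\sigma(f)$, then $f(A)\ge\sigma(f)$ and $A$ is PROP-$1$ for $f$.
\end{lemma}

\begin{proof}
The first inequality is immediate. For the second, note that
\[
f^+(A)=\int_0^{f_{\max}}\bigl(|A\cap L_\tau|+\mathbf 1[L_\tau\not\subseteq A]\bigr)\,d\tau .
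\]
Fix $\tau<f_{\max}$, so that $L_\tau\neq\emptyset$. If $L_\tau\not\subseteq A$, the integrand is at least $c(\tau)+1$. If $L_\tau\subseteq A$, it equals $|L_\tau|$, which is at least $\floor{|L_\tau|/n}+1\ge c(\tau)+1$ because $n\ge2$. Finally, $c(\tau)=0$ for $\tau\ge f_{\max}$.
\end{proof}

\subsection{Matchings and Linear Programs}

By Hall's theorem~\cite{Hall}, a list of subsets of $M$ has distinct representatives if and only if every $C\subseteq M$ contains at most $|C|$ members of the list. The representatives can be found by bipartite matching.

We also use a standard fact about linear programs~\cite{Schrijver}. A vertex of a polytope defined by non-negativity and $k$ further linear constraints has at most $k$ positive coordinates. An optimal vertex can be found in polynomial time.

\subsection{Two Known Results on Two Bundles}

The next two theorems are needed only for two and four agents. Both hold for monotone valuations, and we state them for additive ones.

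\begin{theorem}[{\cite[Theorem 3.1]{Bu}}]\label{thm:two}
For two agents, a doubly EF-$1$ allocation always exists.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.1]{AJ}}]\label{thm:AJ}
Let at most nine valuations be split into two non-empty groups. Then the goods can be divided between the groups so that each valuation weakly prefers its group's bundle to the other bundle, after at most two goods are removed from the latter.
\end{theorem}

\section{Double Fairness with One Bi-valued Side}

In this section the number of agents is arbitrary.

\begin{theorem}\label{thm:main}
Suppose that, for every agent $i$, at least one of $v_i$ and $u_i$ is bi-valued. Then a balanced doubly PROP-$1$ allocation exists and can be computed in polynomial time. It also satisfies $v_i(A_i)\ge\sigma(v_i)$ and $u_i(A_i)\ge\sigma(u_i)$ for all $i$.
\end{theorem}

We derive this from the following statement about quotas.

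\begin{theorem}\label{thm:quota}
Let each agent $i$ have an additive valuation $f_i$ and an arbitrary set $T_i\subseteq M$. In polynomial time, Algorithm~\ref{alg:main} finds a balanced allocation such that, for every $i$,
\begin{enumerate}
\item[(a)] $|A_i\cap T_i|\ge\floor{|T_i|/n}$, and
\item[(b)] $A_i$ is PROP-$1$ for $f_i$, and $f_i(A_i)\ge\sigma(f_i)$.
\end{enumerate}
\end{theorem}

The plan is as follows. Each agent submits a list of \emph{requests}. A request is a set of goods, from which she must receive one good, and different requests must be served by different goods. We design her list so that every way of serving it gives (a) and (b). We then verify Hall's condition for all the lists together.

\subsection{Windows}

Fix an agent and omit her index. Let $\Tb=M\setminus T$, and let $b=\floor{|T|/n}$ be her quota. Sort $T$ as $t_1,t_2,\dots$ and $\Tb$ as $\tb_1,\tb_2,\dots$, each in non-increasing order of $f$. Write $T[k]$ and $\Tb[k]$ for the first $k$ goods of the two lists. Place $t_k$ at position $1-k$ and $\tb_k$ at position $k$ of a line:
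\[
t_{|T|},\ \dots,\ t_2,\ t_1,\ \tb_1,\ \tb_2,\ \dots,\ \tb_{|\Tb|}.
\]
Every level set $L_\tau$ is a union of prefixes of the two lists, so it is an interval of this line.

A \emph{window} is a set of $n$ consecutive goods on the line. It has \emph{offset} $r\in[n]$ if its leftmost position is congruent to $1-r$ modulo $n$. Every window has exactly one offset, and windows with the same offset are disjoint. The windows with offset $r$ are those in the following table whose goods all exist; here $k\ge1$. We attach a \emph{standard request} to each of them.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{lll}
\hline
type & window & standard request\\ \hline
left & $\{t_{(k-1)n+r+1},\dots,t_{kn+r}\}$ & $T[kn+r]$\\
central & $T[r]\cup\Tb[n-r]$ & $T[r]\cup\Tb[n-r]$\\
right & $\{\tb_{kn-r+1},\dots,\tb_{(k+1)n-r}\}$ & $\Tb[(k+1)n-r]$\\ \hline
\end{tabular}
\end{center}

The standard request of a window $W$ contains $W$, and each of its goods has value at least $\min_{g\in W}f(g)$. Let $c_r(\tau)$ be the number of windows with offset $r$ that lie inside $L_\tau$, and put
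\[
\lambda_r=\sum_{W\text{ with offset }r}\ \min_{g\in W}f(g)=\int_0^\infty c_r(\tau)\,d\tau .
\]

\begin{lemma}\label{lem:offset}
We have $\max_{r\in[n]}\lambda_r\ge\sigma(f)$.
\end{lemma}

\begin{proof}
Since $L_\tau$ is an interval, it contains exactly $(|L_\tau|-n+1)_+$ windows. Integrating over $\tau$ and using \eqref{eq:trim} gives $\sum_r\lambda_r=n\,\sigma(f)$.
\end{proof}

\subsection{The Algorithm}

The agent uses an offset $r$ that maximizes $\lambda_r$. Let $p$ be the number of left windows with this offset. If $|T|\ge r$, then $p=\floor{(|T|-r)/n}$, and otherwise $p=b=0$. In both cases $p\in\{b-1,b\}$.

If $p=b$, the standard requests already secure her quota. If $p=b-1$, then $|T|\ge n\ge r$, and she needs one more good from $T$. There are two ways to obtain it.
\begin{itemize}
\item The \emph{early repair} adds the request $T[r]$ and withdraws the central request, if there is one.
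\item The \emph{late repair} adds the request $T$.
\end{itemize}
The choice depends on how her offset compares with her rank by quota.

\begin{algorithm}[h]
\caption{Finding a PROP-$1$ allocation that meets personalized quotas}\label{alg:main}
Renumber the agents so that $|T_1|\le|T_2|\le\dots\le|T_n|$\;
\For{$i=1,\dots,n$}{
Form agent $i$'s line, and choose an offset $r_i$ that maximizes $\lambda_r$\;
Submit the standard requests of all windows with offset $r_i$\;
\If{there are fewer than $b_i=\floor{|T_i|/n}$ left windows with offset $r_i$}{
Make the early repair if $i\le r_i$, and the late repair otherwise\;
}
}
Match all requests to distinct goods, and give each matched good to the agent who requested it\label{line:match}\;
\While{some good is unallocated}{Give it to an agent with the fewest goods\;}
\Return{$(A_1,\dots,A_n)$}
\end{algorithm}

\begin{example}
Let $n=4$, $|T|=8$, $|\Tb|=7$ and $r=3$. The windows are $\{t_4,\dots,t_7\}$, $\{t_1,t_2,t_3,\tb_1\}$ and $\{\tb_2,\dots,\tb_5\}$, so $p=1$ and $b=2$. The agent requests $T[7]$ and $\Tb[5]$. If her rank is at most $3$, she also requests $T[3]$. If her rank is $4$, she instead requests both $\{t_1,t_2,t_3,\tb_1\}$ and $T$.
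\end{example}

\subsection{Hall's Condition}

For an integer $s\ge0$, define the \emph{budget} of agent $i$ by
\[
\beta_i(s)=
\begin{cases}
\floor{(s+n-i)/n} & \text{if } s<nb_i,\\[2pt]
\floor{(s+i-1)/n} & \text{if } s\ge nb_i.
\end{cases}
\]
This is the number of turns she has among the first $s$ turns of a picking sequence in which she is $i$-th in each of the first $b_i$ rounds and $i$-th from last in later rounds. Her budget is always $\floor{s/n}$ or $\lceil s/n\rceil$. Agents switch places in different rounds, so two of them may claim the same turn. The next lemma shows that this does no harm.

\begin{lemma}\label{lem:sum}
For every $s\ge0$, we have $\sum_{i=1}^n\beta_i(s)\le s$.
\end{lemma}

\begin{proof}
Write $s=an+d$ with $0\le d<n$. Since $b_1\le\dots\le b_n$, the agents with $s\ge nb_i$ are $1,\dots,k$ for some $k\ge0$. For $i\le k$, the budget is $a+1$ if $i>n-d$, and $a$ otherwise. For $i>k$, it is $a+1$ if $i\le d$, and $a$ otherwise. Hence
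\[
\sum_i\beta_i(s)=an+(k-n+d)_++(d-k)_+ .
\]
Each of the last two terms is at most $d$. If both are positive, their sum is $2d-n<d$.
\end{proof}

\begin{lemma}\label{lem:budget}
Every set $C\subseteq M$ contains at most $\beta_i(|C|)$ requests of agent $i$.
\end{lemma}

\begin{proof}
Let $s=|C|$, and let $k$ be the number of her requests contained in $C$. Suppose first that all $k$ are standard. Then $C$ contains $k$ disjoint windows, so $k\le\floor{s/n}\le\beta_i(s)$. We may therefore assume that she made a repair and that $C$ contains the added request. In particular, $p=b-1$.

\smallskip\noindent\emph{Early repair.} Here $i\le r$ and $T[r]\subseteq C$.

Suppose that $C$ contains the request of a right window. That request includes $\Tb[n-r]$, so the central window exists and lies in $C$. Charge $T[r]$ to the central window, and every other request in $C$ to its own window. This again gives $k$ disjoint windows in $C$, and $k\le\floor{s/n}$.

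Otherwise, the requests in $C$ are $T[r]$ and the requests of $k-1$ left windows. So $k\le p+1=b$ and $s\ge r+(k-1)n$. If $s\ge nb$, then $k\le b\le\floor{s/n}$. If $s<nb$, then
\[
k\le\floor{\frac{s+n-r}{n}}\le\floor{\frac{s+n-i}{n}}=\beta_i(s).
\]

\smallskip\noindent\emph{Late repair.} Here $r\le i-1$ and $T\subseteq C$, so $s\ge nb$.

The requests in $C$ are $T$, the $b-1$ requests of left windows, and $j=k-b$ requests of central or right windows. The central window has $n-r$ goods in $\Tb$, and each right window has $n$. So $C$ contains at least $jn-r$ goods of $\Tb$, and
\[
s\ge nb+jn-r\ge kn-(i-1).
\]
Therefore $k\le\floor{(s+i-1)/n}=\beta_i(s)$.
\end{proof}

\subsection{Proofs of the Theorems}

\begin{proof}[Proof of Theorem~\ref{thm:quota}]
By Lemmas~\ref{lem:sum} and~\ref{lem:budget}, every set $C$ contains at most $|C|$ requests in total. So the matching in Line~\ref{line:match} exists.

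After the matching, agent $i$ holds at most $\beta_i(m)\le\lceil m/n\rceil$ goods. Moreover, $\beta_i(m)\ge\floor{m/n}$ and $\sum_i\beta_i(m)\le m$. Hence enough goods remain to raise every bundle to size at least $\floor{m/n}$, and the final loop ends with a balanced allocation.

Agent $i$ has at least $b_i$ requests that are subsets of $T_i$. This gives (a).

For (b), observe that she receives, for each window $W$ with offset $r_i$, a separate good of value at least $\min_{g\in W}f_i(g)$. This is clear for standard requests. It remains true after the early repair, because $T[r]$ is a subset of the central window whenever that window exists. Thus $|A_i\cap L_\tau|\ge c_{r_i}(\tau)$ for every $\tau$. The windows are disjoint, so $c_{r_i}(\tau)\le|L_\tau|/n$. Lemma~\ref{lem:offset} gives $\int c_{r_i}\ge\sigma(f_i)$, and Lemma~\ref{lem:level} now gives (b).

Apart from sorting and computing the sums $\lambda_r$, the algorithm solves one matching problem with at most $m$ vertices on each side.
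\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For each $i$, let $h_i$ be a bi-valued member of the pair $(v_i,u_i)$, and let $f_i$ be the other member. Let $T_i$ be the set of goods of maximum $h_i$-value. Apply Theorem~\ref{thm:quota}. Part (b) gives the claims for $f_i$.

Every level set of $h_i$ is $M$, $T_i$ or $\emptyset$. By balancedness and part (a), $|A_i\cap L_\tau|\ge\floor{|L_\tau|/n}$ for all $\tau$. Since $\floor{\ell/n}\ge(\ell-n+1)_+/n$ for every integer $\ell\ge0$, Lemma~\ref{lem:level} with $c(\tau)=\floor{|L_\tau|/n}$ gives the claims for $h_i$.
\end{proof}

\begin{corollary}\label{cor:mms}
If all valuations are binary, one can compute in polynomial time an allocation that gives each $v_i$ and each $u_i$ its maximin share.
\end{corollary}

\begin{proof}
For binary $f\in\{v_i,u_i\}$, the value $f(A_i)$ is an integer and is at least $\sigma(f)\ge(f(M)-n+1)/n$. So it is at least $\floor{f(M)/n}$.
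\end{proof}

The bound $\sigma(f)$ is tight even for one profile. With $kn+n-1$ goods of value $1$, some agent receives at most $k=\sigma(f)$.

\begin{remark}
The doubly PROP-$1$ guarantee extends to two further kinds of valuation $h_i$. We may assume $m\ge n$, since otherwise every bundle is PROP-$1$. Let $\theta$ be the $n$-th largest $h_i$-value of a good.
\begin{enumerate}
\item Suppose that $h_i$ is bi-valued after its $n-1$ best goods are deleted. Take $T_i=\{g:h_i(g)\ge\theta\}$. Every level set with at least $n$ goods is then $T_i$ or $M$, and the proof above applies.
\item Suppose that $h_i$ is positive on at most $2n$ goods, with arbitrary values. Let $T_i$ consist of its $n$ best goods. Lemma~\ref{lem:level} with $c(\tau)=\mathbf 1[\tau<\theta]$ gives $h_i^+(A_i)\ge(h_i)_{\max}+\theta\ge h_i(M)/n$.
\end{enumerate}
\end{remark}

\section{Double Fairness with Additive Valuations and Few Agents}

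We now allow both valuations of every agent to be arbitrary.

\begin{theorem}\label{thm:few}
For $n\le4$ and additive valuations, a doubly PROP-$1$ allocation always exists. For $n=3$ it can be computed in polynomial time.
\end{theorem}

The case $n=2$ follows from Theorem~\ref{thm:two}. For $n=3$ we round a fractional allocation, and for $n=4$ we halve the goods twice.

\subsection{Three Agents}

A \emph{fractional allocation} of a set $G$ of goods is a non-negative array $x$ with $\sum_ix_{ig}=1$ for all $g\in G$. Agent $i$ is a \emph{holder} of $g$ if $x_{ig}>0$. For a vector $y$ indexed by $G$, write $y(S)=\sum_{g\in S}y_g$ and $f(y)=\sum_gy_gf(g)$. In the next lemma, $f^+$ and $f_{\max}$ refer to the ground set $G$.

\begin{lemma}\label{lem:three}
Let each of three agents have a list $F_i$ of at most two valuations on $G$, and let $x$ be a fractional allocation of $G$. Then some allocation satisfies $f^+(A_i)\ge f(x_i)$ for all $i$ and all $f\in F_i$.
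\end{lemma}

\begin{proof}
Say that a bundle $A$ \emph{satisfies} $f\in F_i$ if $f^+(A)\ge f(x_i)$. Since $f^+$ is monotone, it suffices to find disjoint bundles that satisfy all the valuations. We use induction on $|G|+c$, where $c=\sum_i|F_i|$. The case $c=0$ is trivial.

\smallskip\noindent\emph{Reduction to five goods.}
Call agent $i$ \emph{active} if $F_i$ is non-empty. We may replace $x$ by any fractional allocation that lowers none of the $c$ values $f(x_i)$. First give the shares of inactive agents to an active agent. Then, among fractional allocations to the active agents, maximize one of the $c$ values subject to not lowering the other $c-1$. Take $x$ to be an optimal vertex. It has at most $|G|+c-1$ positive coordinates.

If $x_{ig}=1$ for some $i$ and $g$, give $g$ to $i$ and apply induction to $G\setminus\{g\}$. If $f(x_i)\le f_{\max}$ for some $f\in F_i$, then every bundle satisfies $f$, so we delete $f$ and apply induction. Assume that neither step applies.

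Every good now has at least two holders, so $|G|\le c-1$. Every active agent has \emph{mass} $\mu_i=x_i(G)>1$, and the masses sum to $|G|$. If $k$ agents are active, then $k<|G|\le2k-1$. Hence either $|G|=k+1$, or $k=3$ and $|G|=5$.

\smallskip\noindent\emph{Agents of mass at most two.}
Let $i$ be active with $\mu_i\le2$, and let $f\in F_i$. Put $t=f(x_i)-f_{\max}>0$ and
\[
S_f=\{g: x_{ig}>0,\ f(g)\ge t\}.
\]
Since $\mu_i\le2$, the value $f(x_i)$ is at most the sum of the two largest values of goods. Thus $t\le f_{\max}$, and a most valuable good satisfies $f$ on its own. Any other $g\in S_f$ has $f^+(\{g\})\ge t+f_{\max}$. So every bundle that meets $S_f$ satisfies $f$.

We also have $x_i(S_f)>1$. Indeed, if $s=x_i(S_f)\le1$, then
\[
f(x_i)<sf_{\max}+(2-s)t\le f_{\max}+t,
\]
a contradiction.

Let $X_i=\bigcap_{f\in F_i}S_f$ and $a_i=x_i(X_i)$. Any single good of $X_i$ satisfies agent $i$. Whether she has one valuation or two,
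\begin{equation}\label{eq:ai}
a_i>2-\mu_i\ge0 .
\end{equation}

\smallskip\noindent\emph{Case 1: $|G|=k+1$.}
For every non-empty set $I$ of active agents, $\sum_{i\in I}\mu_i\le|I|+1$. In particular all masses are at most $2$. By \eqref{eq:ai},
\[
\Bigl|\bigcup_{i\in I}X_i\Bigr|\ge\sum_{i\in I}a_i>|I|-1 .
\]
Hall's theorem gives each active agent $i$ a separate good of $X_i$.

\smallskip
In the remaining cases $k=3$ and $|G|=5$. Then $c=6$, and $x$ has at most ten positive coordinates. So every good has exactly two holders. Let agent $3$ have the largest mass. Then $\mu_1,\mu_2\le2$.

\smallskip\noindent\emph{Case 2: $|G|=5$ and $\mu_3\le2$.}
By \eqref{eq:ai}, the sets $X_i$ are non-empty and $a_1+a_2+a_3>1$. So they are not all the same singleton, and two agents can be given distinct goods from their sets $X_i$. Let $P$ be this pair of goods, and give $G\setminus P$ to the third agent $j$.

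We are done unless $S_f\subseteq P$ for some $f\in F_j$. In that event $x_j(P)>1$ and $X_j\subseteq P$. Give $j$ a good of $X_j$ instead, and give $G\setminus P$ to the agent $j'$ who loses that good. Since $x_{j'}(P)\le2-x_j(P)<1$, neither of her sets $S_f$ lies in $P$. So she is satisfied too.

\smallskip\noindent\emph{Case 3: $|G|=5$ and $\mu_3>2$.}
Let $z=x_1+x_2$ and $F_3=\{v,u\}$. If agents $1$ and $2$ together take a non-empty set $R$, then $G\setminus R$ satisfies $f\in F_3$ exactly when
\begin{equation}\label{eq:lose}
f(R)-\max_{g\in R}f(g)\le f(z).
\end{equation}
For $f\in F_3$, let $B_f=\{g:f(g)>f(z)\}$. Then $z(B_f)<1$, since otherwise these goods alone would contribute more than $f(z)$ to $f(z)$. A pair $R$ obeys \eqref{eq:lose} unless $R\subseteq B_f$.

Call a pair of distinct goods \emph{admissible} if one can be taken from $X_1$ and the other from $X_2$. We are done if some admissible pair lies inside neither $B_v$ nor $B_u$. Assume that there is no such pair.

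Let $U=X_1\cup X_2$. By \eqref{eq:ai},
\[
z(U)\ge a_1+a_2>4-\mu_1-\mu_2=\mu_3-1>1 .
\]
So $|U|\ge2$. As $X_1$ and $X_2$ are non-empty, every good of $U$ belongs to an admissible pair. Hence $U\subseteq B_v\cup B_u$. On the other hand, $z(U)>1$ shows that $U$ lies inside neither set. So $U$ contains goods $g\in B_u\setminus B_v$ and $h\in B_v\setminus B_u$.

By symmetry between agents $1$ and $2$, assume $g\in X_1$. The pair $\{g,h\}$ is not admissible, so $h\notin X_2$ and $h\in X_1$. A good of $X_2$ outside $B_v$ could be paired with $h$, and one outside $B_u$ could be paired with $g$. Therefore $X_2\subseteq B_v\cap B_u$, and in particular $a_2<1$.

Agent $1$ holds $g$ and $h$. So does agent $3$, because $z_g,z_h<1$. Hence agent $2$ holds neither, and her two sets $S_f$ lie among the other three goods. Each of these sets has $x_2$-mass greater than $1$, while their intersection $X_2$ is non-empty and has mass $a_2<1$. So they have the form $\{e,o\}$ and $\{e,o'\}$, with $X_2=\{e\}$ and $x_{2o},x_{2o'}>1-a_2$. For each $f\in F_3$,
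\[
f(z)\ge a_2f(e)+(1-a_2)\bigl(f(o)+f(o')\bigr).
\]
Since $f(e)>f(z)$, it follows that $f(o)+f(o')\le f(z)$.

Give $g$ to agent $1$, give $\{o,o'\}$ to agent $2$, and give $\{e,h\}$ to agent $3$. Agents $1$ and $2$ are satisfied, and \eqref{eq:lose} holds for $R=\{g,o,o'\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:few} for $n=3$]
Maximize $v_1(x_1)$ over fractional allocations of $M$ that give each of the other five valuations at least one third of its total value. The uniform allocation is feasible, so at an optimal vertex $x$ all six valuations receive at least one third. This vertex has at most $m+5$ positive coordinates, so at most five goods are shared.

Give each unshared good to its holder. By Lemma~\ref{lem:three}, applied to the shared goods, one of their at most $3^5$ assignments yields a doubly PROP-$1$ allocation. We try them all.
\end{proof}

\subsection{Four Agents}

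\begin{proof}[Proof of Theorem~\ref{thm:few} for $n=4$]
Apply Theorem~\ref{thm:AJ} to the groups $\{v_1,u_1,v_2,u_2\}$ and $\{v_3,u_3,v_4,u_4\}$. Divide each group's bundle between its two agents by Theorem~\ref{thm:two}.

Fix $i$ and $f\in\{v_i,u_i\}$. Let $H\supseteq A_i$ be the bundle of her group, and let $\eta$ be the largest value of a good outside $A_i$. The two theorems give
\[
f(H)\ge f(M\setminus H)-2\eta
\qquad\text{and}\qquad
f(A_i)\ge f(H\setminus A_i)-\eta .
\]
Hence $f(A_i)\ge f(H)/2-\eta/2\ge f(M)/4-\eta$.
\end{proof}

\subsection{The Limit of Rounding}

Lemma~\ref{lem:three} applies to every fractional allocation. No statement of this kind can prove Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:five}
The analogue of Lemma~\ref{lem:three} for five agents is false, even for binary valuations.
\end{proposition}

\begin{proof}
The goods are $e$, $e'$, and $y_i,z_i$ for $i\in[3]$. The two valuations of agent $i\le3$ approve $\{e,e',y_i\}$ and $\{e,e',z_i\}$. Those of agent $4$ approve $\{y_1,z_1\}$ and $\{y_2,z_2\}$. Both valuations of agent $5$ approve $\{y_3,z_3\}$.

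Give agent $i\le3$ a $1/3$ share of each of $e$ and $e'$, and a $2/5$ share of each of $y_i$ and $z_i$. Give the remaining $3/5$ of $y_i$ and $z_i$ to agent $4$ if $i\le2$, and to agent $5$ if $i=3$. Every valuation has fractional value $16/15$ or $6/5$, so it must receive an approved good.

Agents $4$ and $5$ therefore take a good from each pair $\{y_i,z_i\}$. Each of the first three agents then needs $e$ or $e'$, which is impossible.
\end{proof}

\section{Conclusion and Future Work}

We have shown that a second valuation costs nothing in terms of PROP-$1$ when one of each agent's two valuations is bi-valued, or when there are at most four agents.

The main remaining question is whether a doubly PROP-$1$ allocation exists for unrestricted additive valuations and $n\ge5$. Our two methods stop at identifiable points. The window argument needs every level set of one valuation to be an interval of a line on which the other valuation is monotone. Such a line always exists when the second valuation has two values, but need not exist when it has three. The rounding argument ignores the fact that every agent is entitled to the same share of every good, and Proposition~\ref{prop:five} shows that it cannot reach five agents. A natural next case is an allocator with three values and agents with arbitrary additive valuations.

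It would also be useful to have a polynomial-time algorithm for four agents, and to know whether Theorem~\ref{thm:main} can be combined with Pareto optimality or extended to unequal entitlements.

\begin{thebibliography}{99}

\bibitem{AJ} S.~Alipour and A.~Jafari. Balanced fair division and generalized Kneser graphs. arXiv:2611.04486, 2026.

\bibitem{BELS} S.~Barman, S.~Ebadian, M.~Latifian, and N.~Shah. Fair division with market values. In \emph{AAAI}, 2025.

\bibitem{BB} A.~Biswas and S.~Barman. Fair division under cardinality constraints. In \emph{IJCAI}, 2018.

\bibitem{Bu} X.~Bu, Z.~Li, S.~Liu, J.~Song, and B.~Tao. Fair division with allocator's preference. arXiv:2310.03475, revised version. Preliminary version in \emph{WINE}, 2023.

\bibitem{Budish} E.~Budish. The combinatorial assignment problem: Approximate competitive equilibrium from equal incomes. \emph{Journal of Political Economy}, 119(6):1061--1103, 2011.

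\bibitem{CFS} V.~Conitzer, R.~Freeman, and N.~Shah. Fair public decision making. In \emph{EC}, 2017.

\bibitem{Dupre} M.~Dupr\'e la Tour. Bad news for couples: Bounds for fair division of indivisible items among groups. arXiv:2601.01012, 2026.

\bibitem{GY} P.~G\"olz and H.~Yaghoubizade. Fair division among couples and small groups. In \emph{AAAI}, 2026. arXiv:2508.13432.

\bibitem{Hall} P.~Hall. On representatives of subsets. \emph{Journal of the London Mathematical Society}, 10:26--30, 1935.

\bibitem{HM} D.~S. Hochbaum and W.~Maass. Approximation schemes for covering and packing problems in image processing and VLSI. \emph{Journal of the ACM}, 32(1):130--136, 1985.

\bibitem{KSV} M.~Kyropoulou, W.~Suksompong, and A.~A. Voudouris. Almost envy-freeness in group resource allocation. \emph{Theoretical Computer Science}, 841:110--123, 2020.

\bibitem{Lipton} R.~J. Lipton, E.~Markakis, E.~Mossel, and A.~Saberi. On approximately fair allocations of indivisible goods. In \emph{EC}, 2004.

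\bibitem{MM} P.~Manurangsi and R.~Meka. Tight lower bound for multicolor discrepancy. In \emph{SOSA}, 2026.

\bibitem{MS} P.~Manurangsi and W.~Suksompong. Almost envy-freeness for groups: Improved bounds via discrepancy theory. \emph{Theoretical Computer Science}, 930:179--195, 2022.

\bibitem{Schrijver} A.~Schrijver. \emph{Theory of Linear and Integer Programming}. Wiley, 1986.

\bibitem{SSCK} A.~Shekhovtsov, G.~Sokolov, M.~Cherniavskii, and A.~Kupavskii. Nearly tight bounds for proportional group fair divisions and one-sided discrepancy. arXiv:2609.03682, 2026.

\bibitem{ST} D.~B. Shmoys and \'E.~Tardos. An approximation algorithm for the generalized assignment problem. \emph{Mathematical Programming}, 62:461--474, 1993.

\bibitem{Suk} W.~Suksompong. Approximate maximin shares for groups of agents. \emph{Mathematical Social Sciences}, 92:40--47, 2018.

\end{thebibliography}

\end{document}
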